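\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathscr T(M)}
\newcommand{\TZ}{\mathscr T^{\Z}(M)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\title{Universality of the Teichm\"uller stack}
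\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dynamical form of Murphy's law for the Teichm\"uller stacks of compact complex manifolds. Let $S\subset\PP^n$ be any projective scheme over $\overline{\Q}$, and let $\Gamma$ be any finitely generated group of matrices with algebraic integer entries that preserves $S$. Then $S/\Gamma$ is an open subset of the Teichm\"uller space of a simply connected manifold, and $S$ is the Kuranishi space at each of its points. In particular, every finitely generated subgroup of $\GL_n(\overline{\Z})$ is a holonomy group. If openness is not required, every finitely generated subgroup of $\PGL_{n+1}(\C)$ occurs.
\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a closed oriented $C^\infty$ manifold. Its complex structures may be identified through all diffeomorphisms, or only through those that are isotopic to the identity. The first quotient, the moduli space, can be very bad. For complex tori of dimension $n\geq2$, it is the quotient of a domain in a Grassmannian by an action of $\GL_{2n}(\Z)$ which has dense orbits. The second quotient, the Teichm\"uller space, is meant to leave such dynamics out, and one expects it to stay close to the Kuranishi space, see \cite{Cat}. Meersseman turned it into an analytic stack $\T$ in \cite{MeeStacks}, and asked in \cite{MeeGeo} for the list of its local models.

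At K\"ahler points this expectation is largely justified. The group $\Aut^1(X)$ of automorphisms isotopic to the identity has finitely many components \cite{Lie}. Outside a strict analytic substack, $\T$ is locally the quotient of the Kuranishi space by this group \cite[\S10]{MeeGeo}.

The general case is much less understood. Finite non-trivial groups $\Aut^1(X)/\Aut^0(X)$ are constructed in \cite{MeeAut} and \cite{CL}, and Problem 8.1 of \cite{MeeKur} asks for an infinite one. The Teichm\"uller spaces of nilmanifolds are studied in \cite{Weh}. In \cite[\S8]{MeeGeo}, free abelian groups with dense orbits are found in the variant $\TZ$, where one divides by all cohomologically trivial diffeomorphisms. These examples do not survive in $\T$.

We show here that Teichm\"uller stacks contain all of the dynamics of finitely generated linear groups. Take a projective scheme $S$ defined over $\overline{\Q}$ and a finitely generated group $\Gamma$ of matrices with algebraic integer entries preserving it. We construct a simply connected $M$ such that $\T$ has an \emph{open} substack with \'etale atlas $S$, in which the identifications are exactly those given by $\Gamma$. The precise statement is Theorem \ref{main}. It has the following consequences.
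\begin{enumerate}[---]
\item Every finitely generated subgroup of $\GL_n(\overline{\Z})$ is the group induced by $\Aut^1(X)$ on a Kuranishi space $(\C^n,0)$.
\item The moduli space of complex tori is itself an open subset of a Teichm\"uller space.
\item A Teichm\"uller space can have an uncountable open subset with the coarse topology, although the corresponding manifolds are unobstructed and have no vector fields.
\item The set where the Teichm\"uller space is not locally a quotient by $\Aut^1$ can be a Cantor set or an Apollonian gasket.
\end{enumerate}
Some countability hypothesis is needed for an open substack (Remark \ref{countable}). Without openness, we realize every finitely generated subgroup of $\PGL_{n+1}(\C)$ in Theorem \ref{second}.

The closest earlier results are Vakil's Murphy's law \cite{Vak}, which prescribes singularities of deformation spaces up to smooth factors, and its analogue for residual gerbes, due to Bragg and Lieblich \cite{BL}. Both concern algebraic moduli problems. Our statement prescribes a whole scheme together with an infinite group action. Its main point is that the group acts by maps isotopic to the identity, which cannot happen in algebraic geometry.

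The construction starts from the fact that cocompact lattices $\Lambda\subset\SL_2(\C)$ have many quotients. Suspending an action over the threefold $\SL_2(\C)/\Lambda$ turns the orbits of a discrete group into orbits of the connected group $\SL_2(\C)$. As in the example of \cite{MeeGeo}, we then blow up a moving centre. The resulting biholomorphisms push the centre along non-trivial loops, so there is no reason for them to be isotopic to the identity. We remedy this by choosing $\Lambda$ perfect and passing to the Hilbert square, which is simply connected. The monodromy then takes values in a solvable group, hence is trivial. To obtain an open substack, we must also remove all unwanted deformations. Lattices in complex vector spaces do this, and it is here that integrality is used.

The paper is organized as follows. Conventions and statements are in \S\ref{basic}. The group theory and the topology are in \S\ref{perfect}. We study Hilbert squares of suspensions in \S\ref{susp} and prove Theorem \ref{second} in \S\ref{linear}. In \S\ref{model} we write a projective scheme as an intersection of two rigid submanifolds. We prove Theorem \ref{main} in \S\ref{family} and draw its consequences in \S\ref{carto}.

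\section{The Teichm\"uller stack: basic facts and statements}\label{basic}

\subsection{Markings}
We follow \cite{MeeStacks} and \cite{MeeGeo}. A \emph{marking} of a compact complex manifold $X$ is an isotopy class of orientation preserving diffeomorphisms $M\to X$. A \emph{reduced $M$-deformation} is a proper smooth morphism of analytic spaces with a locally constant marking of its fibres. These are the objects of $\T$, and the morphisms are the cartesian diagrams that respect the markings.

A biholomorphism between two marked manifolds defines a mapping class of $M$. We call the biholomorphism \emph{marked} if this class is trivial, and \emph{$\Z$-marked} if it lies in $\pi_0\Diff^\Z(M)$, the group of classes acting trivially on $H^*(M,\Z)$. Taking markings modulo this group gives the stack $\TZ$. The Teichm\"uller \emph{space} is the topological quotient of the space of complex structures by $\Diff^0(M)$.

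We write $\Theta$ for tangent sheaves, $N$ for normal bundles, $\PP(\cdot)$ for spaces of lines, and $\overline{\Z}$ for the ring of algebraic integers.

\subsection{The two main theorems}

\begin{theorem}[Universality Theorem]\label{main}
Let $S\subset\PP^n$ be a non-empty closed subscheme defined over $\overline{\Q}$. Let $\Gamma\subset\GL_{n+1}(\overline{\Z})$ be a finitely generated group that preserves $S$. Then there exist a closed simply connected manifold $M$, a cocompact lattice $\Lambda_1\subset\SL_2(\C)$ with a surjection onto the image of $\Gamma$ in $\PGL_{n+1}(\C)$, and a $\Lambda_1$-equivariant reduced $M$-deformation $\mathcal X\to S$ with the following properties.
\begin{enumerate}[\rm i)]
\item For every $s\in S$, we have $H^0(X_s,\Theta)=0$, and the germ of $\mathcal X\to S$ at $s$ is the Kuranishi family of $X_s$.
\item For all $s,t\in S$, the action identifies $\{\lambda\in\Lambda_1\mid\lambda s=t\}$ with the set of marked biholomorphisms $X_s\to X_t$. Every $\Z$-marked biholomorphism $X_s\to X_t$ is marked.
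\item The quotient stack $[S/\Lambda_1]$ is an open substack of $\T$ and of $\TZ$. The orbit space $S/\Gamma$ is homeomorphic to an open subset of the Teichm\"uller space of $M$.
\end{enumerate}
\end{theorem}

The scheme $S$ may be singular, non-reduced or disconnected, and the group $\Gamma$ need not be discrete.

\begin{theorem}\label{second}
Let $\Gamma$ be any finitely generated subgroup of $\PGL_{n+1}(\C)$. Then there exist a closed simply connected manifold $M$, a cocompact lattice $\Lambda_1\subset\SL_2(\C)$ with a surjection onto $\Gamma$, and a $\Lambda_1$-equivariant reduced $M$-deformation $\mathcal X\to\PP^n$ that satisfies point {\rm ii)} above. In particular, $X_s$ and $X_t$ are the same point of $\T$ if and only if $t\in\Gamma s$.
\end{theorem}

\subsection{Blow-ups and branched coverings}
We collect some standard facts. Let $b:X\to W$ be the blow-up of a compact complex manifold along a submanifold $C$ of codimension at least two. Then
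\begin{equation}\label{blowup}
b_*\Theta_X=\ker(\Theta_W\to N_{C/W}),\qquad R^jb_*\Theta_X=0\quad(j>0).
\end{equation}
It follows that, over Artinian bases, deforming $X$ is the same as deforming the pair $(W,C)$, compare \cite{Hor}. Indeed, a deformation of $X$ is trivial above the Stein open sets of $W$, and both kinds of deformations are glued with the sheaf of Lie algebras \eqref{blowup}.

Next, let a finite group act on a compact complex manifold $\widetilde Z$ with smooth quotient $Z$. Assume that the action is free outside a smooth divisor $\widetilde D$ with smooth image $D$. Assume also that the components of $D$ and of $\widetilde D$ are bundles of projective spaces of dimension at least two, with normal bundles negative on the fibres. Then
\begin{equation}\label{cover}
H^j(Z,\Theta)=H^j(\widetilde Z,\Theta)^{\rm inv}\qquad(j=0,1).
\end{equation}
This holds for logarithmic tangent sheaves, because $\Theta_Z(-\log D)$ pulls back to $\Theta_{\widetilde Z}(-\log\widetilde D)$. It passes to tangent sheaves, because the normal bundles have no cohomology in degrees $0$ and $1$.

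\begin{lemma}\label{descent}
Let $W$ be a compact complex manifold.
\begin{enumerate}[\rm i)]
\item Let $D$ be an irreducible divisor covered by curves on which it has negative degree. Then every automorphism acting trivially on $H^2(W,\Z)$ preserves $D$.
\item Let $b:X\to W$ and $b':X'\to W$ be the blow-ups of connected submanifolds $C$ and $C'$ of codimension at least two, with exceptional divisors $E$ and $E'$. Assume that some line bundle on $W$ is ample on both $C$ and $C'$. Let $f:X\to X'$ be a biholomorphism such that $f^*[E']=[E]$ and $f^*b'^*=b^*$ in integral cohomology. Then $f$ descends to a cohomologically trivial automorphism of $W$ sending $C$ to $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible curve on which an effective divisor has negative degree lies in that divisor. This proves i). It also proves that $f$ sends each line in a fibre of $E\to C$ into $E'$. The image of such a line has degree zero for the given line bundle, so $b'$ contracts it. The same holds for $f^{-1}$. Hence $f$ descends to a homeomorphism of $W$. It is biholomorphic outside $C$, and therefore everywhere. It is cohomologically trivial because $b^*$ is injective.
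\end{proof}

\section{Perfect groups}\label{perfect}

From now on, $G=\SL_2(\C)$ and $\mathfrak g$ is its Lie algebra.

\subsection{Lattices}
Statements of the following type are familiar in three-dimensional topology, see \cite{Koj} and \cite{Kaw}. We prove the version we need.

\begin{proposition}\label{lattice}
Every finitely generated perfect group $\Pi$ is a quotient of a torsion-free perfect cocompact lattice $\Lambda\subset G$ with $\Out(\Lambda)=1$.
\end{proposition}

\begin{proof}
We use a consequence of Thurston's Dehn surgery theorem \cite{Thu} and of Mostow rigidity, as in \cite{Koj}. Let $E$ be the exterior of a hyperbolic link, and exclude finitely many slopes on each boundary torus. Then every remaining filling $N$ is hyperbolic, and the cores of the solid tori are its shortest primitive closed geodesics. So every element of $\Out(\pi_1N)$ is induced by an isometry of $E$ that permutes the filling slopes.

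Take first a hyperbolic knot in $S^3$ whose complement has no non-trivial isometry, for instance $9_{32}$, see \cite{HW}. A $1/m$ surgery with $m$ large gives a hyperbolic homology sphere $N_1$ with $\Out(\pi_1N_1)=1$. By Borel's theorem \cite{CR}, a finite group acting effectively on a closed aspherical manifold with centreless fundamental group embeds in the outer automorphism group. Thus $N_1$ has no non-trivial periodic homeomorphism.

Write $\Pi$ as a quotient of the free group $F$ on $x_1,\dots,x_k$, with $k\geq1$. Let $N_0$ be the connected sum of $N_1$ and $k$ copies of $S^1\times S^2$. A periodic diffeomorphism of $N_0$ is trivial. Indeed, by the equivariant sphere theorem \cite{MY}, it preserves a system of spheres whose capped complementary pieces are irreducible. Exactly one piece is $N_1$. The diffeomorphism preserves this piece and is the identity on it, so it is the identity everywhere.

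Since $\Pi$ is perfect, the kernel of $F\to\Pi$ contains elements $r_j\in x_j[F,F]$. By Myers' theorem \cite{Mye}, every link in $N_0$ is homotopic to a hyperbolic link. Choose a hyperbolic link representing $r_1,\dots,r_k$, with exterior $E$, meridians $m_j$ and longitudes $\ell_j$. The surjection
\[
\pi_1E\longrightarrow\pi_1N_0\longrightarrow F\longrightarrow\Pi
\]
kills every $m_j$ and every $\ell_j$. So it factors through the fundamental group of any filling.

The $r_j$ form a basis of $H_1(N_0,\Z)$. By Poincar\'e duality, $H_2(N_0)\to H_2(N_0,E)$ is then bijective, and so is $H_1(E)\to H_1(N_0)$. Hence the filling $N$ along the slopes $\ell_j+n_jm_j$ is a homology sphere for all integers $n_j$.

The isometry group of $E$ is finite, and a non-scalar matrix of $\GL_2(\Z)$ fixes at most two slopes. We may therefore choose large $n_1,\dots,n_k$, one after the other, so that any isometry permuting the filling slopes preserves each boundary torus and acts by $\pm1$ on its homology. Such an isometry extends to a periodic diffeomorphism of $N_0$, so it is trivial. Thus $N$ is hyperbolic and $\Out(\pi_1N)=1$. Finally, $\pi_1N$ lifts to $G$ because $H^2(N,\Z/2)=0$.
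\end{proof}

\subsection{The homogeneous threefold}
In the sequel, $\Pi$ is a finitely generated perfect group \emph{with torsion}, and $\rho:\Lambda\to\Pi$ is given by Proposition \ref{lattice}. We set $B=G/\Lambda$. The kernel of $\rho$ is a non-trivial torsion-free normal subgroup of the Zariski dense group $\Lambda$. So it is Zariski dense in $G$.

\begin{lemma}\label{flat}
\begin{enumerate}[\rm i)]
\item We have $H^1(B,\OO)=0$.
\item A holomorphic function on $G$ which is right invariant under $\ker\rho$ is constant.
\item Let $R$ be a finite-dimensional representation of $\Pi$. The space of holomorphic sections of the associated flat bundle on $B$ is $R^\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cocompact lattice of $G$, one has $H^1(G/\Lambda,\OO)\simeq\operatorname{Hom}(\Lambda,\C)$, see \cite{Raj} and \cite{Ghy}. This gives i). Point ii) is due to Barth and Otte \cite{BO}: the isotypic components of the function under left translation by $\mathrm{SU}(2)$ are regular functions on $G$ with the same invariance, hence are constant. A section in iii) is an equivariant holomorphic map $G\to R$, and it is constant by ii).
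\end{proof}

\subsection{Mapping classes}
The next result is well known to topologists, compare \cite[\S13]{Sul}.

\begin{proposition}\label{solvable}
Let $M$ be closed and simply connected, of dimension $m\geq6$. Then $\pi_0\Diff^\Z(M)$ is solvable.
\end{proposition}

\begin{proof}
By a theorem of Dror and Zabrodsky \cite{DZ}, a group of homotopy classes of self-equivalences of a simply connected finite complex is nilpotent if it acts nilpotently on integral homology. Our group acts trivially on the torsion and on the free quotient of each homology group. So its image in the group of self-equivalences is nilpotent.

The kernel consists of the mapping classes homotopic to the identity. By Cerf's theorem \cite{Cer}, pseudo-isotopy implies isotopy on $M$. Together with the $h$-cobordism theorem, this shows that the kernel is a quotient of the smooth structure group $\mathcal S_\partial(M\times[0,1])$. The latter lies in the surgery exact sequence of groups \cite[Ch.~10]{Wal}
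\[
L_{m+2}(\Z)\longrightarrow\mathcal S_\partial(M\times[0,1])\longrightarrow[\Sigma M_+,\mathrm{G/O}],
\]
whose outer terms are abelian.
\end{proof}

\begin{corollary}\label{marking}
Let $W$ be a closed simply connected manifold of dimension at least six. Let $(C_u)$ be a smooth family of submanifolds with complex normal bundles, over a connected base with perfect fundamental group. Let $(X_u)$ be a smooth family of blow-ups of $W$ along the $C_u$. If the monodromy on $H^*(C_u,\Z)$ is trivial, then so is the monodromy in $\pi_0\Diff(X_u)$. In other words, the family admits a marking.
\end{corollary}

\begin{proof}
The manifold $X_u$ is simply connected. Let $E_u$ be its exceptional locus. By the Leray--Hirsch theorem, the monodromy on $H^*(E_u,\Z)$ is trivial. We have $H^*(X_u,E_u)=H^*(W,C_u)$. The long exact sequences of these two pairs show that the monodromy acts nilpotently on $H^*(X_u,\Z)$. A perfect group acting nilpotently acts trivially. Hence the monodromy group is a perfect subgroup of $\pi_0\Diff^\Z(X_u)$, and it is trivial by Proposition \ref{solvable}.
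\end{proof}

Under this marking, the classes pulled back from $W$ and the class of $E_u$ correspond to classes on $M$ that do not depend on $u$. So $\Z$-marked biholomorphisms satisfy the cohomological hypotheses of Lemma \ref{descent}, ii).

\section{Simply connected suspensions}\label{susp}

\subsection{The Hilbert square}
Let $\Pi$ act on a simply connected projective manifold $Q$. The \emph{suspension} of this action is
\begin{equation}
Y=(G\times Q)/\Lambda,\qquad\lambda\cdot(g,q)=(g\lambda^{-1},\rho(\lambda)q).
\end{equation}
It is a flat bundle over $B$ with fibre $Q$, and $\pi_1Y=\Lambda$. The group $G$ acts on $Y$ by left translations, faithfully and with discrete stabilizers. We identify $Q$ with the fibre $\{[1,q]\}$. For $q,q'\in Q$, we have
\begin{equation}\label{return}
\{g\in G\mid g\cdot q=q'\}=\{\lambda\in\Lambda\mid\rho(\lambda)q=q'\}.
\end{equation}
A $\Pi$-invariant subspace $V\subset Q$ has a suspension $Y_V\subset Y$, which is $G$-invariant.

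Let $\widetilde Z$ be the blow-up of $Y\times Y$ along the diagonal $\Delta$. Let $Z$ be its quotient by the involution $\sigma$ that exchanges the factors. This is a compact complex manifold with a $G$-action. The branch divisor is $D=\PP(\Theta_Y)$. Its normal bundle has degree $-2$ on the fibres $D_y$ of $D\to Y$. We denote by $D_V$ the part of $D$ above $Y_V$.

\begin{lemma}\label{square}
The manifold $Z$ is simply connected and $H^1(Z,\OO)=0$. If $H^0(Q,\Theta)=H^1(Q,\Theta)=0$, then $H^0(Z,\Theta)=\mathfrak g$ and $H^1(Z,\Theta)=0$.
\end{lemma}

\begin{proof}
The fundamental group of $Z\setminus D$ is $(\Lambda\times\Lambda)\rtimes\langle\sigma\rangle$, and $\sigma$ is a meridian of $D$. Hence $\pi_1Z$ is the abelianization of $\Lambda$, which is trivial.

The Leray spectral sequence and Lemma \ref{flat} give $H^1(Y,\OO)=0$, and so $H^1(Z,\OO)=0$. The $G$-action splits $\Theta_Y$ as $(\mathfrak g\otimes\OO_Y)\oplus\Theta_{Y/B}$. Under the hypothesis on $Q$, it follows that $H^0(Y,\Theta)=\mathfrak g$ and $H^1(Y,\Theta)=0$.

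The involution $\sigma$ acts by $-1$ on the normal bundle of $\Delta$. So \eqref{blowup} and \eqref{cover} give, for $j=0,1$,
\[
H^j(Z,\Theta)=H^j(Y\times Y,\Theta)^\sigma=\bigoplus_{a+b=j}H^a(Y,\Theta)\otimes H^b(Y,\OO),
\]
and we are done. For projective manifolds, this last formula appears in \cite{BFR}.
\end{proof}

\subsection{Automorphisms}
Let $g\in G$, and let $c$ be an automorphism of $Q$ commuting with $\Pi$. We denote by $(g,c)$ the automorphism $[g',q]\mapsto[gg',c(q)]$ of $Y$, as well as the automorphism it induces on $Z$.

\begin{proposition}\label{autZ}
Assume that every automorphism of $Q\times Q$ commuting with $\Pi\times\Pi$ is a product of two automorphisms of $Q$. Then every automorphism $f$ of $Z$ that preserves $D$ is of the form $(g,c)$.
\end{proposition}

\begin{proof}
The universal covering $\Omega$ of $Z\setminus D$ is the complement in $G^2\times Q^2$ of a closed submanifold of codimension $\dim Y\geq3$. Lift $f$ to an automorphism $\tilde f$ of $\Omega$. It induces an automorphism $\alpha$ of the deck group $(\Lambda\times\Lambda)\rtimes\langle\sigma\rangle$.

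We claim that $\alpha$ is inner. It preserves the commutator subgroup $\Lambda\times\Lambda$. Non-trivial elements of $\Lambda$ have cyclic centralizers. So the union of the two factors is the set of elements of $\Lambda\times\Lambda$ with non-abelian centralizer in $\Lambda\times\Lambda$, and $\alpha$ permutes the factors. Since $\Out(\Lambda)=1$, we may change the lift so that $\alpha$ is the identity on $\Lambda\times\Lambda$. This subgroup has trivial centralizer in the deck group, so $\alpha$ is now the identity.

The $G^2$-component of $\tilde f$ takes values in an affine variety. By Hartogs' theorem it extends to $G^2\times Q^2$, and it is constant along $Q^2$. Call it $\varphi:G^2\to G^2$. The map $x\mapsto\varphi(x)x^{-1}$ descends to the compact manifold $B^2$, so it is constant. As $\varphi$ commutes with $\sigma$, it is the left translation by a pair $(g,g)$. Composing $f$ with $g^{-1}$, we may assume that $\varphi$ is the identity.

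The set of pairs $(g_1,g_2)$ with $g_2\notin g_1\Lambda$ is connected, and its complement in $G^2$ has codimension three. Above this set, the fibres of $\Omega$ are equal to $Q^2$. There, $\tilde f$ is given by a holomorphic map $\gamma$ to a connected component of $\Aut(Q^2)$. This component is an affine variety, because $Q^2$ is projective and simply connected. Hence $\gamma$ extends to $G^2$. It satisfies
\[
\gamma(x\lambda^{-1})=\rho(\lambda)\gamma(x)\rho(\lambda)^{-1}\qquad(\lambda\in\Lambda\times\Lambda).
\]
By Lemma \ref{flat}, ii), applied in each variable, $\gamma$ is constant. Its value commutes with $\Pi\times\Pi$ and with $\sigma$, so it has the form $c\times c$.
\end{proof}

\section{Linear groups}\label{linear}

\subsection{Enlarging the group}
We now replace a linear group with a perfect one that has few invariants. The new elements will create no new identification on the original projective space.

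Let $R_0\neq0$ be a finite-dimensional complex vector space. Let $\Gamma\subset\GL(R_0)$ be a finitely generated group containing the scalar $i=\sqrt{-1}$. Let $U_0\subset R_0$ be a finitely generated $\Z[\Gamma]$-submodule that spans $R_0$. Set
\begin{equation}
R=R_0^{\,8},\qquad U=U_0^{\,8},\qquad\widehat R=R\oplus\C e.
\end{equation}
The wreath product $\Gamma\wr A_8$ with the alternating group acts on $\widehat R$, fixing $e$. An element $u\in U$ acts as the identity on $R$ and sends $e$ to $e+u$.

\begin{lemma}\label{enlarge}
There is a finitely generated perfect subgroup $\Pi\subset U\rtimes(\Gamma\wr A_8)$ such that
\begin{enumerate}[\rm i)]
\item the stabilizer in $\Pi$ of the first summand $R_0$ induces exactly $\Gamma$ on it;
\item $\Pi$ contains the element $\iota$ of order four which is multiplication by $i$ on $R$ and fixes $e$;
\item every endomorphism of $\widehat R$ or of $\Sym^2\widehat R$ that commutes with $\Pi$ is a scalar.
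\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ run through a finite generating set of $\Gamma$ containing $i$. Let $\Pi_0$ be generated by $A_8$ and by its conjugates under the elements $(\gamma,1,\dots,1)$. This group is finitely generated and perfect. It contains $(\gamma,\gamma^{-1},1,\dots,1)$ and all the permutations of this element. This gives i). It also gives ii), because $i^{-7}=i$.

Let $I$ be the augmentation ideal of $\Z[\Pi_0]$, and set $\Pi=IU\rtimes\Pi_0$. The $\Pi_0$-module $IU$ is finitely generated, so $\Pi$ is finitely generated. We have $I^2=I$ because $\Pi_0$ is perfect, so $\Pi$ is perfect. Points i) and ii) still hold for $\Pi$.

The group $IU$ contains $(1-i)U$, so it is Zariski dense in $R$. Hence the $\Pi$-orbits of $e$ and of $e^2$ span $\widehat R$ and $\Sym^2\widehat R$. The fixed spaces of $\iota$ are the lines $\C e$ and $\C e^2$. An endomorphism commuting with $\Pi$ preserves the relevant line, and iii) follows.
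\end{proof}

\subsection{Proof of Theorem \ref{second}}
Lift the generators of the given group to $\GL_{n+1}(\C)$ and add the scalar $i$. Apply Lemma \ref{enlarge} with $R_0=\C^{n+1}$, taking for $U_0$ the module generated by a basis. Let $Q=\PP(\widehat R)$, and form $Y$ and $Z$ as in \S\ref{susp}.

An automorphism of $Q\times Q$ is a product up to exchanging the factors, so the hypothesis of Proposition \ref{autZ} holds. An automorphism of $Q$ commuting with $\Pi$ lifts to a linear map that commutes with $\Pi$ up to a character. This character is trivial because $\Pi$ is perfect. By Lemma \ref{enlarge}, iii), the automorphism is the identity.

For $y\in Y$, let $X_y$ be the blow-up of $Z$ along $D_y$. These manifolds form a $G$-equivariant holomorphic family over $Y$. By Lemma \ref{square} and Corollary \ref{marking}, it admits a marking. The marking is $G$-invariant because $G$ is connected.

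Let $f:X_y\to X_{y'}$ be a $\Z$-marked biholomorphism. The bundle $\OO(-D)$ is ample on $D_y$ and on $D_{y'}$. By Lemma \ref{descent}, $f$ descends to an automorphism of $Z$ that preserves $D$. By Proposition \ref{autZ}, this automorphism is an element $g\in G$, and $gy=y'$.

Now restrict the family to the first summand $\PP(R_0)\subset Q$, and let $\Lambda_1$ be its stabilizer in $\Lambda$. This subgroup has index eight, and the other elements of $\Lambda$ send $\PP(R_0)$ to disjoint subspaces. The theorem follows from \eqref{return} and Lemma \ref{enlarge}, i). \qed

\section{A rigid model of a projective scheme}\label{model}

The family just constructed need not be complete. The point $y$ can leave $\PP(R_0)$, and the representation $\rho$ may deform. To fix the representation, we place the projective space inside a rigid manifold with no vector fields.

\subsection{Kummer manifolds}
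Let $H$ be a free $\Z[i]$-module of rank $r\geq5$. Set $H_\C=H\otimes_{\Z[i]}\C$ and $A=H_\C/H$. Let $\widetilde A$ be the blow-up of $A$ at its $2$-torsion points, and set
\[
K(H)=\widetilde A/\mu_4,\qquad\mu_4=\{\pm1,\pm i\}.
\]
The action of $\mu_4$ is free outside the exceptional divisors, and the stabilizer of each divisor fixes it pointwise. So $K(H)$ is a projective manifold, on which $\GL(H)$ acts. The exceptional divisor above the origin is $\PP(H_\C)$, with normal bundle $\OO(-4)$. Quotients of this kind are classical examples of rigid manifolds, see \cite{BC}.

\begin{lemma}\label{kummer}
\begin{enumerate}[\rm i)]
\item $K(H)$ is simply connected, and $H^j(K(H),\Theta)=0$ for $j=0,1$.
\item Let $H'\subset H$ be a primitive submodule of rank at least five. Then $K(H')$ is a submanifold of $K(H)$ whose normal bundle has no non-zero section. Its scheme-theoretic intersection with $\PP(H_\C)$ is $\PP(H'_\C)$.
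\item Every automorphism of a finite product $\prod K(H_j)$ is induced by an affine automorphism of $\bigoplus(H_j)_\C$ whose linear part permutes the summands.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The complement of the exceptional divisors has fundamental group $H\rtimes\mu_4$. This group is generated by the stabilizers of points of $H_\C$, and each non-trivial stabilizer is generated by a meridian. So $K(H)$ is simply connected.

By \eqref{blowup}, we have $H^0(\widetilde A,\Theta)=0$ and an exact sequence
\[
\bigoplus_{a\in A[2]}T_aA\longrightarrow H^1(\widetilde A,\Theta)\longrightarrow H^1(A,\Theta)=H_\C\otimes\overline{H_\C}^{\,*}.
\]
The element $-1$ acts by $-1$ on the first term, and $i$ acts by $-1$ on the last one. We conclude with \eqref{cover}.

ii) The strict transform of $A'=H'_\C/H'$ is $\widetilde{A'}$, so $K(H')$ embeds in $K(H)$. Near $\PP(H_\C)$, the manifold $K(H)$ is the total space of $\OO(-4)$, and $K(H')$ is its restriction to $\PP(H'_\C)$. A section of the normal bundle lifts to a $\mu_4$-equivariant holomorphic map $A'\setminus A'[2]\to H_\C/H'_\C$. This map is constant by Hartogs' theorem, hence zero.

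iii) Up to scalars, the product has exactly one non-zero $4$-canonical form, induced by a translation invariant form. Since all ranks exceed four, its zero set is the union of the exceptional divisors. An automorphism therefore preserves the complement of these divisors. The universal covering of this complement is obtained from $\bigoplus(H_j)_\C$ by removing an analytic set of codimension at least five.

So the automorphism lifts and extends to an automorphism of $\bigoplus(H_j)_\C$ that normalizes $\prod(H_j\rtimes\mu_4)$. It normalizes the lattice of translations, which consists of the elements with finitely many conjugates. Hence it is affine. Its linear part normalizes $\prod\mu_4$, so it permutes the summands.
\end{proof}

\subsection{Two rigid submanifolds}\label{two}
Let $S$ and $\Gamma$ be as in Theorem \ref{main}. After a Veronese embedding, we may assume that $S$ is cut out by quadrics as a scheme \cite{Mum}. This preserves the hypotheses on $\Gamma$. We also add the scalar $i$ to $\Gamma$. Neither operation changes the projective image of the group.

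Choose a number field $k\subset\C$ containing $i$, such that $S$ is defined over $k$ and $\Gamma\subset\GL_{n+1}(\OO_k)$. Regard $U_0=\OO_k^{n+1}$ as a free $\Z[i]$-module. Then
\[
R_0:=(U_0)_\C=\bigoplus_\tau\C^{n+1},
\]
where $\tau$ runs through the $\Q(i)$-embeddings of $k$ in $\C$. The group $\Gamma$ preserves the conjugate scheme $S^\tau$ in the projective space of the summand $\tau$.

Apply Lemma \ref{enlarge} to obtain $\Pi$. Let $S'\subset\PP(R)$ be the disjoint union of all the $S^\tau$, in all eight copies of $R_0$. This scheme is $\Pi$-invariant. It is defined over $\Q(i)$ with respect to the lattice $U$, since the Galois group permutes its pieces. It is cut out by quadrics, namely those of the pieces and the products of two coordinates from different summands.

We identify $S$ with the piece given by the first copy of $R_0$ and the inclusion $k\subset\C$. Let $\Lambda_1\subset\Lambda$ be the stabilizer of the first copy of $R_0$. It acts on $S$ through a surjection onto the projective image of $\Gamma$. The other elements of $\Lambda$ send $S$ to other pieces of $S'$.

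Let $R_S\subset\Sym^2R$ be the annihilator of the quadrics that vanish on $S'$. It is defined over $\Q(i)$ and has dimension at least eight. Set $\widehat U=U\oplus\Z[i]e$ and $U_S=R_S\cap\Sym^2\widehat U$. Define
\begin{equation}\label{QVL}
\begin{aligned}
Q&=K(\widehat U)\times K(\Sym^2\widehat U),&\qquad L&=K(\widehat U)\times K(U_S),\\
P&=\PP(\widehat R)\times\PP(\Sym^2\widehat R),&V&=\{([v],[v^2])\}\subset P.
\end{aligned}
\end{equation}
Here $P\subset Q$ is the product of the exceptional divisors above the origins. The group $\Pi$ acts on $Q$ and preserves the connected submanifolds $P$, $V$ and $L$.

\begin{proposition}\label{rigidmodel}
\begin{enumerate}[\rm i)]
\item $Q$ is simply connected, and $H^0(Q,\Theta)=H^1(Q,\Theta)=0$.
\item The first projection identifies the scheme $V\cap L$ with $S'$.
\item The bundles $N_{V/Q}$ and $N_{L/Q}$ have no non-zero $\Pi$-invariant section.
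\item The hypothesis of Proposition {\rm\ref{autZ}} holds. The only automorphism of $Q$ that commutes with $\Pi$ and preserves $V$ is the identity.
\item The pair $(P,P\cap L)$ is $2$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{kummer} gives i), the assertion on $L$ in iii), and the equality $P\cap L=\PP(\widehat R)\times\PP(R_S)$. This equality implies v).

For ii), write $v=u+te$ with $u\in R$. The equations of $v^2\in R_S$ are $t^2=0$, $tu=0$ and $q(u)=0$ for the quadrics $q$ of $S'$. At a solution, some coordinate of $u$ is invertible. So these equations define $S'$ inside the hyperplane $t=0$.

Let $\nu:\PP(\widehat R)\to\PP(\Sym^2\widehat R)$ be the Veronese map. The bundle $N_{V/Q}$ is an extension of $\OO(-4)\oplus\OO(-8)$ by $\nu^*\Theta$. By the Euler sequence, its space of sections is $\End(\Sym^2\widehat R)/\C$. This is isomorphic to the space of traceless endomorphisms, which has no non-zero invariant by Lemma \ref{enlarge}, iii). This finishes iii).

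For iv), apply Lemma \ref{kummer}, iii) to the four factors of $Q\times Q$. The two factors of $Q$ have different dimensions, and $\Pi$ acts non-trivially on each of them. So an automorphism commuting with $\Pi\times\Pi$ cannot permute the four factors, and it is a product.

Finally, let $c=c_1\times c_2$ commute with $\Pi$ and preserve $V$. Each $c_j$ preserves the divisor above the origin, so it is induced by a linear automorphism of the lattice. This linear map commutes with $\Pi$ up to a character $\Pi\to\mu_4$, which is trivial. By Lemma \ref{enlarge}, iii), it is a scalar, hence a unit of $\Z[i]$. So it lies in $\mu_4$, and $c$ is the identity.
\end{proof}

\section{Construction of the open substack}\label{family}

We keep the notations of \S\ref{two}. We form the suspension $Y$ and its Hilbert square $Z$ from the manifold $Q$ of \eqref{QVL}. By Proposition \ref{rigidmodel}, ii), we have $Y_{S'}=Y_V\cap Y_L$ as analytic spaces.

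\subsection{The ambient manifold}
As in \cite{Vak}, we record incidence conditions by blowing up. Let $W$ be the blow-up of $Z\times\PP^1$ along the three disjoint submanifolds
\begin{equation}\label{centres}
D_V\times\{0\},\qquad D\times\{1\},\qquad D_L\times\{\infty\}.
\end{equation}
It is simply connected, it satisfies $H^1(W,\OO)=0$, and $G$ acts on it.

\begin{lemma}\label{rigidW}
We have $H^0(W,\Theta)=\mathfrak g$ and $H^1(W,\Theta)=0$.
\end{lemma}

\begin{proof}
The bundle $N_{D_V/Z}$ is an extension of the restriction of $\OO(D)$ by the pull-back of $N_{Y_V/Y}$. Since $\OO(D)$ is negative on each $D_y$, we have
\[
H^0(D_V,N_{D_V/Z})=H^0(Y_V,N_{Y_V/Y})=H^0(V,N_{V/Q})^\Pi=0,
\]
by Lemma \ref{flat}, iii) and Proposition \ref{rigidmodel}, iii). The same holds for $D_L$ and for $D$.

So the sections of the three normal bundles of \eqref{centres} form the space $T_0\PP^1\oplus T_1\PP^1\oplus T_\infty\PP^1$. The vector fields of $\PP^1$ map isomorphically onto it, and $\mathfrak g$ maps to zero. By Lemma \ref{square}, we have $H^0(Z\times\PP^1,\Theta)=\mathfrak g\oplus H^0(\PP^1,\Theta)$ and $H^1(Z\times\PP^1,\Theta)=0$. We conclude with \eqref{blowup}.
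\end{proof}

\subsection{The Kuranishi spaces}
Consider the family of submanifolds $D_y\times\PP^1$ of $Z\times\PP^1$, parametrized by the possibly non-reduced space $Y_{S'}$. On its total space, the centres \eqref{centres} cut out the Cartier divisors $z=0$, $z=1$ and $z=\infty$, where $z$ is the coordinate of $\PP^1$. By the universal property of blow-ups, the family lifts to a family of submanifolds
\[
C_y\subset W,\qquad C_y\simeq D_y\times\PP^1\qquad(y\in Y_{S'}).
\]

\begin{lemma}\label{douady}
The map from $Y_{S'}$ to the Douady space of $W$ is a local isomorphism.
\end{lemma}

\begin{proof}
The normal bundle of $D_y\times\PP^1$ is an extension of $\OO(-2,0)$ by the trivial bundle with fibre $T_yY$. So its space of sections is $T_yY$. As $Y$ is smooth, it is locally the Douady space of $Z\times\PP^1$ at this submanifold.

Let $\mathcal C\subset W\times T$ be a deformation of $C_y$ over an Artinian local base $T$. It embeds in $Z\times\PP^1\times T$, since its closed fibre does. Its image is therefore induced by a unique morphism $\eta:T\to Y$.

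Let $J\subset\OO_T$ be the pull-back of the ideal of $Y_V$. Near a point of $\mathcal C$ above $z=0$, the ideal of $D_V\times\{0\}$ pulls back to $(z,J)$. This ideal is also generated by a local equation $w$ of the exceptional divisor of $W$. Write $z=aw$. On the closed fibre, $z$ and $w$ generate the same non-zero ideal, so $a$ is a unit. Thus $(z,J)=(z)$. Since the divisor $z=0$ of $\mathcal C$ is smooth over $T$, this forces $J=0$.

The same argument at $z=\infty$ shows that $\eta$ factors through $Y_V\cap Y_L=Y_{S'}$. The lift to $W$ is unique, so $\mathcal C$ is the pull-back of our family. The map of the statement is thus an isomorphism on completed local rings, hence a local isomorphism.
\end{proof}

Let $X_y$ be the blow-up of $W$ along $C_y$. These manifolds are simply connected and form a $G$-equivariant family over $Y_{S'}$. Its restriction $\mathcal X\to S'$ is $\Lambda$-equivariant.

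\begin{proposition}\label{kuranishi}
For every $s\in S'$, we have $H^0(X_s,\Theta)=0$, and the germ of $\mathcal X\to S'$ at $s$ is the Kuranishi family of $X_s$.
\end{proposition}

\begin{proof}
Deformations of $X_s$ are deformations of the pair $(W,C_s)$. Since $H^1(W,\Theta)=0$, a trivialization of a deformation of $W$ extends across any extension of Artinian bases. So the Douady space is formally smooth over the deformation functor of the pair. By Lemma \ref{douady}, the family over $Y_{S'}$ is formally versal at $s$.

Near $s$, the space $Y_{S'}$ is $G\times S'$. The $G$-action identifies the family with the pull-back of $\mathcal X\to S'$. Hence $\mathcal X\to S'$ is formally versal too.

From \eqref{blowup} and Lemmas \ref{rigidW} and \ref{douady}, we get the exact sequence
\[
0\to H^0(X_s,\Theta)\to\mathfrak g\to\mathfrak g\oplus T_sS'\to H^1(X_s,\Theta)\to0,
\]
in which $\mathfrak g$ maps isomorphically onto the first summand. So $H^0(X_s,\Theta)=0$, and the Kodaira--Spencer map of $\mathcal X\to S'$ is bijective. The classifying map from $(S',s)$ to the Kuranishi space is then a formal isomorphism, hence an isomorphism of germs.
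\end{proof}

\subsection{The marking}
The components of $Y_{S'}$ need not have perfect fundamental group, so Corollary \ref{marking} does not apply directly. We extend the family, as a family of $C^\infty$ manifolds, to a larger base.

\begin{proposition}\label{marked}
The family $(X_y)_{y\in Y_{S'}}$ admits a $G$-invariant marking. Under this marking, the class of the exceptional divisor and the classes pulled back from $W$ do not depend on $y$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of smooth paths $u:[0,1]\to Y_P$ with $u(0)\in Y_V$ and $u(1)\in Y_{P\cap L}$. The map $u\mapsto u(0)$ is a fibration over $Y_V$. Its fibre is weakly equivalent to the homotopy fibre of $Y_{P\cap L}\to Y_P$, that is, to the homotopy fibre of $P\cap L\to P$. By Proposition \ref{rigidmodel}, v), this fibre is connected and simply connected. As $V$ is a projective space, $\mathcal P$ is connected and
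\[
\pi_1\mathcal P\simeq\pi_1Y_V\simeq\Lambda.
\]

Fix a smooth function $h:\PP^1\to[0,1]$ equal to $0$ near the points $0$ and $1$, and equal to $1$ near $\infty$. For $u\in\mathcal P$, consider the $C^\infty$ submanifold
\[
\bigcup_{z\in\PP^1}D_{u(h(z))}\times\{z\}\subset Z\times\PP^1.
\]
Near $z=0,1$ it is the product of $D_{u(0)}\subset D_V$ with a disc. Near $z=\infty$ it is the product of $D_{u(1)}\subset D_L$ with a disc. Taking strict transforms there, we lift it to a submanifold $C_u\subset W$.

Near the three special fibres of $W\to\PP^1$, the submanifold $C_u$ is complex. Elsewhere it is a smooth family of complex submanifolds of the fibres. So it has a complex normal bundle and a canonical blow-up $X_u$, obtained holomorphically near the special fibres and fibre by fibre elsewhere. This construction is smooth in $u$. For the constant path at a point $y\in Y_{S'}$, it gives $X_y$.

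Loops and homotopies in $\mathcal P$ can be smoothed, so Ehresmann's theorem defines the monodromy of this family. The manifold $C_u$ is a projective bundle over $\PP^1$, and its cohomology is generated by classes restricted from $D\times\PP^1$. Hence the monodromy on $H^*(C_u,\Z)$ is trivial. Corollary \ref{marking} gives a marking over $\mathcal P$, which we restrict to the constant paths. It is $G$-invariant because $G$ is connected. The last assertion holds because $\mathcal P$ is connected.
\end{proof}

\subsection{The morphisms}

\begin{proposition}\label{arrows}
Let $y,y'\in Y_{S'}$. Every $\Z$-marked biholomorphism $f:X_y\to X_{y'}$ is induced by a unique $g\in G$, and $gy=y'$.
\end{proposition}

\begin{proof}
The pull-back of $\OO(-D)\boxtimes\OO(1)$ is ample on $C_y$ and on $C_{y'}$. By Lemma \ref{descent}, $f$ descends to a cohomologically trivial automorphism $f_W$ of $W$. It sends $C_y$ to $C_{y'}$ and preserves each of the three exceptional divisors of $W\to Z\times\PP^1$.

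Since $H^1(W,\OO)=0$, the map $f_W$ preserves the pull-back of $\OO_{\PP^1}(1)$. So it covers an automorphism of $\PP^1$. This automorphism fixes $0$, $1$ and $\infty$, hence is the identity. For the other values of $z$, we obtain cohomologically trivial automorphisms $f_z$ of $Z$, which send $D_y$ to $D_{y'}$.

By Lemma \ref{descent}, i) and Proposition \ref{autZ}, each $f_z$ is of the form $(g,c)$ and sends $y$ to $y'$. There are only countably many such pairs, because $\Aut(Q)$ is countable and $G$ acts on $Y$ with discrete stabilizers. As $f_z$ depends continuously on $z$, it is constant.

Thus $f_W$ lifts the automorphism $(g,c)\times\mathrm{Id}$ of $Z\times\PP^1$. This automorphism must preserve the centre $D_V\times\{0\}$, so $c(V)=V$. By Proposition \ref{rigidmodel}, iv), $c$ is the identity. The element $g$ is unique because $G$ acts faithfully.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
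Restrict $\mathcal X\to S'$ to the open and closed subspace $S$, and use the marking of Proposition \ref{marked}. Point i) is Proposition \ref{kuranishi}. Point ii) follows from Propositions \ref{marked} and \ref{arrows}, from \eqref{return}, and from the description of $\Lambda_1$ in \S\ref{two}.

The equivariant family defines a morphism $[S/\Lambda_1]\to\T$. Let $a,b:T\to S$ be two morphisms, and let $\phi:a^*\mathcal X\to b^*\mathcal X$ be a marked isomorphism. Above a given point of $T$, it is equal to a unique $\lambda\in\Lambda_1$, by ii). A Kuranishi family with $H^0(\Theta)=0$ is universal, and its pull-backs have no non-trivial automorphism that is the identity on the central fibre. So $b=\lambda a$ and $\phi=\lambda$ near that point. Our morphism is therefore fully faithful.

Now consider any reduced $M$-deformation. By completeness of the Kuranishi families, the set of parameters whose fibre is isomorphic to some $X_s$ as a marked manifold is open. Over this set, the deformation is locally a pull-back of $\mathcal X$. So $[S/\Lambda_1]$ is an open substack of $\T$. The same argument applies to $\TZ$.

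Finally, Kuranishi's theorem implies that the map from a Kuranishi space to the Teichm\"uller space is continuous and open, see \cite[\S3]{MeeGeo}. By ii), the fibres of the resulting map on $S$ are the $\Gamma$-orbits. This proves iii). \qed

\section{Cartography of the new substacks}\label{carto}

\subsection{Holonomy groups}
The \emph{holonomy group} of $X_0$ is defined in \cite[\S13.3]{MeeGeo}. When $H^0(X_0,\Theta)=0$, it is the group of germs induced by $\Aut^1(X_0)$ on the Kuranishi space.

\begin{corollary}\label{holonomy}
Let $\Gamma\subset\GL_n(\overline{\Z})$ be finitely generated. There is a simply connected compact complex manifold $X_0$, with no non-zero vector field and with Kuranishi space $(\C^n,0)$, such that
\begin{enumerate}[\rm i)]
\item $\Aut^1(X_0)$ is isomorphic to a cocompact lattice of $\SL_2(\C)$;
\item the holonomy group of $X_0$ is $\Gamma$, acting linearly.
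\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $S=\PP(\C^n\oplus\C)$, and take the fibre above the fixed point $[0:1]$.
\end{proof}

Such manifolds answer Problem 8.1 of \cite{MeeKur}, with a prescribed holonomy group. Since $\Aut^1(X_0)$ is infinite and discrete, they are not K\"ahler \cite{Lie}.

\subsection{Open subsets of Teichm\"uller spaces}

\begin{example}
With $\Gamma$ trivial, every quasi-projective scheme over $\overline{\Q}$ is an open subset of a Teichm\"uller space. Its analytic structure is the one given by the Kuranishi spaces.
\end{example}

\begin{example}
Let $S$ be the Grassmannian of $n$-planes in $\C^{2n}$, in its Pl\"ucker embedding, and let $\Gamma$ be the image of $\GL_{2n}(\Z)$. The planes transverse to their complex conjugates form an invariant open set. Its quotient is the moduli space of complex tori of dimension $n$. So this moduli space is an open subset of the Teichm\"uller space of a simply connected manifold.
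\end{example}

\begin{example}
Every orbit of $\SL_2(\Z[i])$ in $\PP^1$ is dense. We obtain an uncountable open subset of a Teichm\"uller space whose topology is the coarse one. Yet the Kuranishi space of each of its points is a disc, and the Kuranishi family is universal.
\end{example}

\subsection{Limit sets}
In the setting of Theorem \ref{main}, the group $\Aut^1(X_s)$ is the stabilizer of $s$ in $\Lambda_1$, so it acts on $S$. Say that $s$ is \emph{controlled} if it has a neighbourhood in which any two points with the same image in the Teichm\"uller space lie in one $\Aut^1(X_s)$-orbit. This is the form taken here by the criterion of \cite[\S13.3]{MeeGeo} for a point not to be exceptional. Among K\"ahler structures, the closure of the exceptional points is analytic \cite[\S10]{MeeGeo}. The set of points that are not controlled can be very far from analytic.

\begin{corollary}
Let $\Gamma\subset\GL_2(\overline{\Z})$ be finitely generated, with discrete and non-elementary image in $\PGL_2(\C)$. Take $S=\PP^1$ in Theorem {\rm\ref{main}}. Then the set of points that are not controlled is the limit set of $\Gamma$.
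\end{corollary}

\begin{proof}
The action is properly discontinuous outside the limit set, so all points there are controlled. Let $s$ be a limit point. Every neighbourhood of $s$ contains a fixed point of a loxodromic element $\gamma$ with $\gamma s\neq s$. Choose $t$ close to this fixed point, with trivial stabilizer in the projective image of $\Gamma$. Then $t$ and $\gamma t$ both lie in the neighbourhood, and no element fixing $s$ sends $t$ to $\gamma t$.
\end{proof}

A Schottky subgroup of $\SL_2(\Z)$ gives a Cantor set. The orientation preserving Apollonian group, which is conjugate into $\PGL_2(\Z[i])$, gives the Apollonian gasket.

\subsection{Scope of the theorems}

\begin{remark}\label{countable}
Theorem \ref{main} cannot hold for all finitely generated complex linear groups. There are countably many closed manifolds $M$, and each space of complex structures has a countable basis. So the points with no vector fields and a disc as Kuranishi space are covered by countably many discs. The marked biholomorphisms between their fibres form an \'etale groupoid with a countable basis. Hence only countably many numbers occur as multipliers at fixed points. The conclusion of Theorem \ref{main} therefore fails for the group generated by $z\mapsto az$ on $\PP^1$, for all but countably many $a$. We do not know whether $\overline{\Z}$ can be replaced with $\overline{\Q}$.
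\end{remark}

\begin{remark}
The group $\Lambda_1$ acts on $S$ with an infinite kernel. So we prescribe the atlas and the holonomy pseudogroup, but not the automorphisms that act trivially on the Kuranishi space. We also do not claim that the open substack is a whole connected component of $\T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} W. Barth and M. Otte, \emph{Invariante holomorphe Funktionen auf reduktiven Liegruppen}, Math. Ann. 201 (1973).

\bibitem{BC} I. Bauer and F. Catanese, \emph{On rigid compact complex surfaces and manifolds}, Adv. Math. 333 (2018).

\bibitem{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Hilbert squares: derived categories and deformations}, Selecta Math. 25 (2019).

\bibitem{BL} D. Bragg and M. Lieblich, \emph{Murphy's Law for algebraic stacks}, arXiv:2402.00862.

\bibitem{Cat} F. Catanese, \emph{Topological methods in moduli theory}, Bull. Math. Sci. 5 (2015).

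\bibitem{CL} F. Catanese and W. Liu, \emph{On topologically trivial automorphisms of compact K\"ahler manifolds and algebraic surfaces}, arXiv:2012.11272.

\bibitem{Cer} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970).

\bibitem{CR} P. E. Conner and F. Raymond, \emph{Manifolds with few periodic homeomorphisms}, in Lecture Notes in Math. 299, Springer, 1972.

\bibitem{DZ} E. Dror and A. Zabrodsky, \emph{Unipotency and nilpotency in homotopy equivalences}, Topology 18 (1979).

\bibitem{Ghy} \'E. Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\C)$}, J. Reine Angew. Math. 468 (1995).

\bibitem{HW} S. Henry and J. Weeks, \emph{Symmetry groups of hyperbolic knots and links}, J. Knot Theory Ramifications 1 (1992).

\bibitem{Hor} E. Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. 222 (1976).

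\bibitem{Kaw} A. Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs}, Osaka J. Math. 26 (1989).

\bibitem{Koj} S. Kojima, \emph{Isometry transformations of hyperbolic $3$-manifolds}, Topology Appl. 29 (1988).

\bibitem{Lie} D. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, in Lecture Notes in Math. 670, Springer, 1978.

\bibitem{MY} W. Meeks and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980).

\bibitem{MeeStacks} L. Meersseman, \emph{The Teichm\"uller and Riemann moduli stacks}, arXiv:1311.4170.

\bibitem{MeeAut} L. Meersseman, \emph{A note on the automorphism group of a compact complex manifold}, arXiv:1611.06865.

\bibitem{MeeKur} L. Meersseman, \emph{Kuranishi and Teichm\"uller}, arXiv:1709.07237.

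\bibitem{MeeGeo} L. Meersseman, \emph{Geography of the Teichm\"uller stack}, arXiv:2409.00072.

\bibitem{Mum} D. Mumford, \emph{Varieties defined by quadratic equations}, in Questions on Algebraic Varieties, C.I.M.E., 1970.

\bibitem{Mye} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. 49 (1993).

\bibitem{Raj} C. S. Rajan, \emph{Deformations of complex structures on $\Gamma\backslash\SL_2(\C)$}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).

\bibitem{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Vak} R. Vakil, \emph{Murphy's Law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\bibitem{Wal} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

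\bibitem{Weh} K. Wehler, \emph{Teichm\"uller and moduli spaces for complex nilmanifolds}, arXiv:2609.31516.

\end{thebibliography}

\end{document}
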